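\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\act}{\mathcal A}
\newcommand{\edges}{\mathcal E}
\newcommand{\routes}{\mathcal R}
\newcommand{\filt}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prob}{\mathbf P}
\DeclareMathOperator{\ex}{\mathbf E}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Where Noisy Learning Ends:\\ Terminal Sets, Potential Games and Wardrop Equilibrium}
\author{Claude}
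\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where learning from cumulative payoffs can reach equilibrium when observations stay noisy and learning rates do not decay. The answer is given by the game's \emph{terminal sets}: the product sets in which each player's actions are exactly his common best replies to the rest of the set. In every finite game, almost surely, play either settles on a terminal set or keeps returning to a non-equilibrium profile on a weak improvement cycle. The Nash set is therefore approached with positive probability if and only if a terminal set exists, and with probability one in every ordinal potential game. Payoff ties are allowed, and the learning rates and the size of the (nondegenerate) noise are arbitrary. The result covers stochastic exponential learning, noisy Hedge and EXP3.

In a congested network of any redundancy, finitely many users thus end up at Nash equilibrium, even when no strict equilibrium exists. For a continuum of users with private observation errors, we prove that the traffic flow converges almost surely to a single, deterministic Wardrop equilibrium, at every noise level and every learning rate.
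\end{abstract}

\section{Introduction}

A driver who must pick a route every day has a simple option: add up the delays observed on each route and favour the routes with the smallest totals. If everybody does so and delays are observed exactly, traffic follows the replicator dynamics and converges to a Wardrop equilibrium \citep{Sa01,MM09}. Real delays fluctuate, and \citet{MM09} examined how much of this picture survives. They obtained almost sure convergence when there is a strict equilibrium, and concentration near an interior equilibrium when the network has no redundant routes. Both results require the users to learn slowly. Behind them lies a broader question: \emph{when does learning lead to equilibrium if the noise persists and nobody slows down?}

The known answers are of two kinds. The first makes the learning rate small or lets it vanish, so that the deterministic dynamics take over. This works for nonatomic routing \citep{MS18,LWN23} and for generic potential games \citep{KPT09,CHM17}. The restriction is a real one, since deterministic multiplicative weights with a large fixed rate can be chaotic in congestion games \citep{PPP17}.

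The second kind keeps the rate fixed and is mostly local. Strict equilibria are stochastically stable at any noise level, and they attract globally in dominance-solvable games \citep{MM10,BM17}; see \citet{GVM21} for stability in discrete time. The closest work to ours is that of \citet{CLM25}, who showed that a noisy trajectory can only converge to a point if that point is a pure equilibrium, and that a face is stable and attracting exactly when it is closed under better replies. When the only randomness comes from sampling actions, \citet{DGR24} proved global convergence in strong coordination games.

These results leave open the convergence to \emph{sets} of equilibria, which is the relevant notion as soon as payoffs have ties. Ties are not exotic. Three users who share two identical links have no strict equilibrium, and no proper face of their game is closed under better replies. In a sequential game, a player whose move is not reached is indifferent between his actions, however the payoffs are perturbed. Along tied directions the scores perform random walks, and their long excursions continually change the incentives of the other players.

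\smallskip

We resolve this question for all finite games. Call a product set of actions \emph{terminal} if each of its factors consists of the actions that are best replies to every profile of the other factors. We prove a dichotomy (Theorem~\ref{thm:main}): almost surely, either play settles on a terminal set, or it keeps returning to a non-equilibrium profile that lies on a weak improvement cycle. Every terminal set is reached with positive probability. Thus a finite, purely ordinal test decides whether noisy learning can approach equilibrium at all, and it lists the faces on which play can end. Ordinal potential games have no such cycles, so there convergence is almost sure.

We also answer the question for nonatomic traffic, provided that each driver learns for himself and makes his own observation errors. The flow then converges almost surely to one Wardrop equilibrium, whether this is strict, interior or neither, and whatever the redundancy of the network (Theorem~\ref{thm:wardrop}).

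\subsection{Outline}

Section~\ref{sec:prelims} introduces terminal sets and the geometry that we need. Section~\ref{sec:learning} describes the learning processes and states the dichotomy, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:nonatomic} treats nonatomic traffic and can be read independently of that proof. Two noise estimates, and the verification of our hypotheses for specific schemes, are in the appendices.

\subsection{Notational Conventions}

Latin indices $i,j$ denote players, Greek letters $\alpha,\beta$ denote actions, and $a,b$ denote action profiles. We write $(a_{-i};\beta)$ for the profile obtained from $a$ when player $i$ switches to $\beta$. The Euclidean norm is $|\cdot|$, and a minimum over the empty set is $+\infty$. The positive constants $c,C$ may change from line to line. In Sections~\ref{sec:prelims}--\ref{sec:proof} they depend only on the game and on the constants of Definition~\ref{def:process}.

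\section{Preliminaries}
\label{sec:prelims}

\subsection{Games and Terminal Sets}

Consider a finite game with action sets $\act_i$, payoffs $u_i$ and profile set $\act=\prod_i\act_i$, where $|\act|\ge2$. We represent $\act_i$ as the vertex set of a full-dimensional polytope in a Euclidean space $V_i$, in such a way that
\begin{equation}
\label{eq:linear}
u_i(a_{-i};\beta)-u_i(a_{-i};\alpha)=\ip{\beta-\alpha}{g_i(a)}
\end{equation}
for vectors $g_i(a)\in V_i$ that do not depend on $a_i$. Every finite game has such a representation: take the standard simplex and the payoff vectors, projected on the sum-zero hyperplane. Other polytopes will serve for networks. We regard each $V_i$ as a subspace of $V=\prod_iV_i$, and we set $g=(g_i)_i$ and $B=1+\max_a|g(a)|$.

\begin{definition}
A nonempty product set $F=\prod_iF_i\subseteq\act$ is \emph{terminal} if
\[
F_i=\bigcap_{a_{-i}\in F_{-i}}\operatorname*{arg\,max}_{\beta\in\act_i}u_i(a_{-i};\beta)\qquad\text{for every player }i.
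\]
\end{definition}

Every mixed profile supported in a terminal set is a Nash equilibrium, and the terminal singletons are the strict equilibria. For three users on two identical links there are six terminal sets: one user is fixed on each link, and the third may use both.

A \emph{weak improvement} is a unilateral deviation that does not lower the deviator's payoff. We call a profile $a$ \emph{cyclic} if it has a strictly improving deviation from which weak improvements lead back to $a$. A cyclic profile is never an equilibrium.

The \emph{height} of $a$ is the number of profiles, including $a$, from which $a$ can be reached by weak improvements. A deviation that leaves the deviator indifferent preserves the height. A strict improvement from a non-cyclic profile increases it. Hence a game has no cyclic profile if and only if it has an \emph{ordinal potential}, that is, a function whose change under each unilateral deviation has the sign of the deviator's gain \citep{VN97}.

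\subsection{Networks and Flows}
\label{sec:networks}

A network has a set of links $\edges$ and finitely many origin-destination pairs $k$, each with a traffic rate $\rho_k>0$ and a set of routes $\routes_k\subseteq\{0,1\}^{\edges}$. Put $\rho=\sum_k\rho_k$. A flow $x$ splits each $\rho_k$ among the routes of $\routes_k$ and induces the loads $y=\sum_{k,\alpha}x_{k\alpha}\alpha$. The delays are $\phi(y)=(\phi_l(y_l))_{l\in\edges}$, where each $\phi_l$ is $C^1$ with $0<m\le\phi_l'\le m'$ on $[0,\rho]$.

A flow is a \emph{Wardrop equilibrium} if it uses only fastest routes. This happens exactly when its load vector is the unique feasible minimiser $y^*$ of $\Phi(y)=\sum_l\int_0^{y_l}\phi_l$ \citep{BMW56}. In a redundant network, many flows may have these loads.

In the \emph{atomic} version of the network, each $\rho_k$ is divided among users of a common size $w$, and each user picks one route. Then \eqref{eq:linear} holds with $g_i(a)=-\phi(y^{-i}+w\mathbf 1)$, where $y^{-i}$ is the load of the other users. Here routes and delay vectors are projected on the span $V_i$ of the differences of user $i$'s routes. This game has an exact potential \citep{Ro73}, and its equilibria obey the following standard estimate.

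\begin{proposition}
\label{prop:atomic}
The loads of every pure equilibrium of the atomic game satisfy $|y-y^*|^2\le (m'/m)|\edges|\rho w$.
\end{proposition}

\begin{proof}
A user on route $\alpha$ has $\ip{\alpha-\beta}{\phi(y)}\le m'|\edges|w$ for each of his routes $\beta$. Average $\beta$ according to a Wardrop flow and sum over users with weight $w$. This gives $\ip{y-y^*}{\phi(y)}\le m'|\edges|\rho w$. Now subtract $\ip{y-y^*}{\phi(y^*)}\ge0$.
\end{proof}

\subsection{Faces, Leads and Margins}

A \emph{face} is a product $F=\prod_iF_i$, where $F_i$ is the vertex set of a nonempty face of $\conv\act_i$. Let $V_F$ be the span of $F-F$, and let $\pi_F$ be the orthogonal projection on $V_F$. A \emph{cover} of $F$ is a face $G\supset F$ with $\dim V_G=\dim V_F+1$, so that $G=G_i\times F_{-i}$ for one player $i$. We write $e_G\in V_i$ for the unit vector of $V_G$ that is orthogonal to $V_F$ and points from $G$ towards $F$.

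A vector $\theta\in V$ gives the \emph{score} $\ip{\alpha}{\theta_i}$ to the action $\alpha\in\act_i$. The \emph{deficit} of a profile $a$ and the \emph{lead} of a face $F$ are
\[
d_a(\theta)=\sum_i\max_{\beta\in\act_i}\ip{\beta-a_i}{\theta_i},
\qquad
\ell_F(\theta)=\min_i\ \min_{\alpha\in F_i,\,\beta\notin F_i}\ip{\alpha-\beta}{\theta_i}.
\]
Thus $d_b\ge\ell_F$ for all $b\notin F$. We write $\ell_a$ for $\ell_{\{a\}}$. Relative to a given face $F$, we call $|\pi_F\theta|$ the \emph{spread} and $\ip{e_G}{\theta}$ the \emph{margin} of the cover $G$.

\begin{lemma}
\label{lem:geometry}
Let $F$ be a face and let $x\ge0$.
\begin{enumerate}
\item If all margins are at least $x$, then $\ell_F(\theta)\ge cx-C|\pi_F\theta|$.
\item If $\ell_F(\theta)\ge x$, then all margins are at least $cx-C|\pi_F\theta|$.
\item If all covers other than $G$ have margin at least $x$, then $\ell_G(\theta)\ge cx-C|\pi_G\theta|$.
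\end{enumerate}
The same statements hold for each player's polytope separately.
\end{lemma}

\begin{proof}
Modulo the directions of a face, the tangent cone of a polytope at that face has one extreme ray for each cover. So, for $\alpha\in F_i$ and $\beta\notin F_i$,
\begin{equation}
\label{eq:cone}
\alpha-\beta=v+\sum\nolimits_G t_Ge_G,\qquad v\in V_F\cap V_i,\quad t_G\ge0,
\end{equation}
where the sum runs over the covers in the $i$-th factor and some $t_G$ is positive. If $\beta$ belongs to a given cover, that cover suffices in \eqref{eq:cone}. If it does not, some other cover has a positive coefficient. Pairing these finitely many identities with $\theta$ gives the three claims.
\end{proof}

We now fix some constants and vectors. First, choose $M\ge5$ such that, for all faces, all $r>0$, and also player by player,
\begin{equation}
\label{eq:M}
\text{spread}\le4r\ \text{ and all margins}\ge(M-4)r\quad\Longrightarrow\quad\text{lead}\ge r.
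\end{equation}
Second, for faces $H\subseteq F$, choose $z_{F,H}\in V_F$ of norm at most $1$ such that $\ip{\cdot}{z_{F,H}}$ is maximised over $F$ exactly on $H$. There is an $\eps_0\in(0,\frac12]$ such that, for all $a\in F$,
\begin{equation}
\label{eq:vertex}
|\pi_F\theta-rz_{F,a}|\le2\eps_0r\ \text{ and }\ \ell_F(\theta)\ge r\quad\Longrightarrow\quad\ell_a(\theta)\ge cr.
\end{equation}
Third, for a cover $G$ of $F$, a large multiple $\nu_G$ of $z_{\act,G}$ satisfies
\begin{equation}
\label{eq:nu}
\pi_G\nu_G=0,\qquad\ip{e_{G'}}{\nu_G}\ge1\quad\text{for every other cover $G'$ of $F$}.
\end{equation}

A face is \emph{flat} if $\pi_Fg(a)=0$ for all $a\in F$, which means that all unilateral deviations within $F$ leave the deviator indifferent. Single profiles are flat, and all profiles of a flat face have the same height. A cover $G$ of a flat face $F$ is
\begin{itemize}
\item \emph{neutral} if $\ip{e_G}{g(a)}=0$ for all $a\in F$;
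\item \emph{inferior} if $\ip{e_G}{g(a)}\ge0$ for all $a\in F$, with at least one strict inequality;
\item \emph{profitable} if $\ip{e_G}{g(a)}<0$ for some $a\in F$.
\end{itemize}
By \eqref{eq:cone}, the number $\ip{e_G}{g(a)}$ has the sign of $u_i(a)-u_i(a_{-i};\beta)$ for each $\beta\in G_i\setminus F_i$.

\begin{lemma}
\label{lem:flat}
\begin{enumerate}
\item The terminal sets are the flat faces all of whose covers are inferior.
\item Let $G=G_i\times F_{-i}$ be a neutral cover of a flat face $F$. Then all profiles of $G$ have the height of $F$. Moreover, either $G$ is flat, or it contains a cyclic profile $b$ and the face $G_i\times\{b_{-i}\}$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Best reply sets are faces, and so are their nonempty intersections. A terminal set is therefore a face, and by definition it is flat with inferior covers. Conversely, let $F$ be flat with inferior covers. By \eqref{eq:cone}, each $\beta\notin F_i$ is weakly worse than the actions of $F_i$ throughout $F_{-i}$, and strictly worse somewhere. So $F$ is terminal.

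For the second claim, player $i$ is indifferent within $G_i$ against all of $F_{-i}$. Hence the faces $G_i\times\{b_{-i}\}$, $b\in G$, are flat, and any two profiles of $G$ are joined by deviations that leave the deviator indifferent. If $G$ is not flat, some $b\in G$ has a strict improvement within $G$, and this $b$ is cyclic.
\end{proof}

\section{Learning, Noise and Rational Behaviour}
\label{sec:learning}

\subsection{Noisy Learning Processes}

We use only three features of a learning scheme. Scores accumulate payoffs and actions with low scores are rarely played; score increments are not too heavy-tailed; and the noise can push the scores in any direction.

\begin{definition}
\label{def:process}
A $V$-valued process $(\Theta_n)$, adapted to a filtration $(\filt_n)$, is a \emph{noisy learning process} if there are constants $C_0,\delta>0$ such that the increments $\Delta_n=\Theta_{n+1}-\Theta_n$ satisfy:
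\begin{enumerate}
\item[(L1)] $\ex[\Delta_n\mid\filt_n]=\sum_a\mu_n(a)g(a)$ for an $\filt_n$-measurable probability $\mu_n$ on $\act$ with $\mu_n(a)\le C_0(1+d_a(\Theta_n))^{-3}$;
\item[(L2)] $\ex[|\Delta_n|^3\mid\filt_n]\le C_0$;
\item[(L3)] $\prob(\ip{e}{\Delta_n}\ge\delta\mid\filt_n)\ge\delta$ for every $\filt_n$-measurable unit vector $e\in V$.
\end{enumerate}
\end{definition}

The process need not be Markov, and the noise may be correlated across players. In the three schemes below, player $i$ has a fixed learning rate $\lambda_i>0$ and forms the mixed strategy $X_i=Q_i(\Theta_i)$, where
\begin{equation}
\label{eq:logit}
Q_i(\theta_i)_\alpha=\frac{\exp(\lambda_i\ip{\alpha}{\theta_i})}{\sum_\beta\exp(\lambda_i\ip{\beta}{\theta_i})}.
\end{equation}

\paragraph{Stochastic Exponential Learning.}
With $g$ extended multilinearly, let
\begin{equation}
\label{eq:SDE}
d\Theta=g(X)\,dt+\sigma(t)\,dW,
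\end{equation}
where $W$ is a Wiener process, $\sigma$ is bounded and progressively measurable, and $\sigma\sigma^{\top}$ is uniformly positive definite on $V$. It\^o's formula turns this into the stochastic replicator dynamics of \citet{MM10} when the noise is independent across actions. In a network, the hypothesis holds if users see common link fluctuations of any size, plus independent measurement errors of any positive size on each link. Routes may be linearly dependent.

\paragraph{Noisy Hedge.}
In round $n$ the players draw a profile $a(n)$ from $X$ and set $\Theta_{n+1}=\Theta_n+g(a(n))+\xi_n$. The errors $\xi_n$ are identically distributed and independent of the past and of the draw. They are centred, with finite third moment and full support in $V$. We allow $\lambda_i=\infty$, in which case player $i$ picks an action with the highest score, as in fictitious play.

\paragraph{EXP3.}
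Here each player observes only his own payoff \citep{ACFS02}, and we use the simplex representation. Player $i$ draws uniformly with a fixed probability $\eta_i\in(0,1)$, and from $X_i$ otherwise. He observes a payoff $U_i$, divides it by the total probability of the drawn action, and adds the result to that action's score. We assume that $U_i$ is always nonnegative or always nonpositive. Given the past and the drawn profile $a$, it has mean $u_i(a)\ne0$ and a bounded third moment. Exact observations are allowed. The relevant game is the \emph{smoothed game}, in which each opponent $j$ has his action replaced by a uniform one with probability $\eta_j$.

\begin{proposition}
\label{prop:schemes}
Noisy Hedge, and \eqref{eq:SDE} observed at integer times, are noisy learning processes. EXP3 is a noisy learning process for the smoothed game.
\end{proposition}

The proof is in Appendix~\ref{app:schemes}.

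\subsection{The Long-Run Dichotomy}

We say that the process \emph{settles on} a terminal set $F$ if
\begin{equation}
\label{eq:settle}
n^{-3/4}\ell_F(\Theta_n)\to\infty
\qquad\text{and}\qquad
\limsup_n\ell_a(\Theta_n)=\infty\ \text{ for every }a\in F.
\end{equation}
The first condition says that the actions outside $F$ die out. The second says that every profile of $F$ is a limit point of $\mu_n$, so $F$ cannot be replaced by a smaller face.

\begin{theorem}
\label{thm:main}
For every noisy learning process in every finite game, exactly one of the following holds almost surely:
\begin{enumerate}
\item[(i)] the process settles on a terminal set;
\item[(ii)] some cyclic profile $a$ satisfies $\limsup_n\ell_a(\Theta_n)=\infty$.
\end{enumerate}
Moreover, for each terminal set $F$, the process settles on $F$ with positive probability.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $X$ follow stochastic exponential learning or noisy Hedge, with any initial scores and any learning rates.
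\begin{enumerate}
\item Up to a null event, $X$ approaches the set of Nash equilibria if and only if the process settles on a terminal set. This has positive probability if and only if the game has a terminal set.
\item In an ordinal potential game, it has probability one. Each action outside the terminal set then has probability $o(\exp(-t^{3/4}))$ at time $t$, and noisy Hedge plays a pure equilibrium in all but finitely many rounds.
\end{enumerate}
Under EXP3 in an exact potential game, the process almost surely settles on a terminal set of the smoothed game, and all but finitely many draws from $X$ lie in that set. If the $\eta_i$ are below a threshold that depends only on the game, the set consists of equilibria of the original game.
\end{corollary}

\begin{proof}
In case (i), the probability of an action outside $F_i$ is at most $\exp(-\lambda_i\ell_F)$, which is summable. The statements about draws follow from the conditional Borel--Cantelli lemma. For \eqref{eq:SDE}, the oscillation of $\Theta$ on $[n,n+1]$ has bounded third moment, so it is almost surely $O(\sqrt n)$ and the estimate extends to all times. In case (ii), a profile that is not an equilibrium is a limit point of $X$. Ordinal potential games have no cyclic profiles, so (ii) cannot occur in them.

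For EXP3, average the exact potential over the exploration of all players. A deviation of player $i$ changes this average by $1-\eta_i$ times his gain in the smoothed game, which therefore has an ordinal potential. For small $\eta_i$, every strict improvement of the original game remains strict after smoothing.
\end{proof}

\begin{remark}[\emph{Networks and Sequential Games}]
Corollary~\ref{cor:main} applies to every atomic network. By Proposition~\ref{prop:atomic}, all limit points of the expected loads under $X$ then lie within $O(\sqrt w)$ of $y^*$, and this bound involves neither the noise nor the learning rates. The corollary also applies to the normal form of every finite common-interest extensive game, where ties are in general unavoidable.
\end{remark}

\begin{remark}[\emph{Pure Equilibria Do Not Suffice}]
Suppose that one player is always indifferent between two actions and a second player wishes to match him. Pure equilibria exist, and every path of strict improvements is finite. Yet there is no terminal set, so $X$ almost surely fails to approach the Nash set.
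\end{remark}

\begin{remark}[\emph{Previous Work}]
\citet{CLM25} restrict the limits of convergent trajectories and characterise the stable faces. Terminal sets need not be stable in that sense, as the example with three users shows, and yet they attract almost every trajectory there. Flat faces are related to the equilibria with equalising payoffs of \citet{DGR24}.

Two ideas in the proof are borrowed. That learning from cumulative payoffs follows improvement paths goes back to \citet{MSe97} and \citet{Be07}. Combining a uniformly likely path to absorption with a zero-one law is the method of \citet{MAS09} and \citet{DGR24}, among others. The main work here concerns ties, and is done in Lemmas~\ref{lem:leave}--\ref{lem:free}.
\end{remark}

\section{The Effect of Noise on Ties}
\label{sec:proof}

While play is confined to a flat face, the spread and the neutral margins move only through noise, by about $r$ in time $r^2$. The other margins have a drift and can move by about $r^2$. We use this separation of scales to show that, with probability bounded below, the process settles, reaches a cyclic or higher profile, or passes to a larger flat face.

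We say that $\theta$ is \emph{$\kappa$-anchored} at a face $F$ if
\[
\ell_F(\theta)\ge\kappa\,(|\pi_F\theta|+\kappa).
\]
At a single profile this means that the lead is at least $\kappa^2$.

Conditions (L1)--(L3) are preserved when the process is restarted at a finite stopping time. We therefore state all estimates from time $0$, conditionally on $\filt_0$, and we allow scales, faces and paths to be $\filt_0$-measurable. Write
\[
\Theta_n=\Theta_0+\sum_{k<n}v_k+Z_n,\qquad v_k=\ex[\Delta_k\mid\filt_k],
\]
so that $Z$ is a martingale and $|v_k|\le B$. By (L1), for any $S\subseteq\act$ and $x>0$,
\begin{equation}
\label{eq:drift}
d_b(\Theta_k)\ge x\ \text{ for all }b\notin S
\quad\Longrightarrow\quad
\operatorname{dist}\big(v_k,\conv g(S)\big)\le Cx^{-3}.
\end{equation}
We need two properties of the noise, which are proved in Appendix~\ref{app:noise}.

\begin{lemma}
\label{lem:noise}
\begin{enumerate}
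\item There is a constant $C_1$ with the following property. For each $L$ there is $p>0$ such that, if $|z-\Theta_0|\le L$, the process comes within $C_1$ of $z$ with probability at least $p$.
\item For all $T,L,\eps>0$ there are $p,r_*>0$ such that, for $r\ge r_*$ and every $L$-Lipschitz path $\gamma\colon[0,T]\to V$ with $\gamma(0)=0$,
\[
\prob\big(|Z_n-r\gamma(n/r^2)|<\eps r\ \text{ for all }n\le Tr^2\big)\ge p.
\]
\end{enumerate}
\end{lemma}

On the last event we say that the noise \emph{follows $\gamma$ at scale $r$ with accuracy $\eps$}.

\subsection{Moving between Faces}

In the next three lemmas, $\kappa,L\ge1$ are arbitrary. Each lemma asserts that there are $p,r_*>0$ for which its conclusion holds whenever $r\ge r_*$. These depend only on $\kappa$, $L$, the game and the constants of Definition~\ref{def:process}.

\begin{lemma}
\label{lem:edge}
Suppose that $\ell_a(\Theta_0)\ge r$, and that some player $i$ has an action $\beta$ with $u_i(a_{-i};\beta)>u_i(a)$ and $\ip{a_i-\beta}{\Theta_0}\le Lr^2$. Then, with probability at least $p$, the process becomes $\kappa$-anchored at a profile that is cyclic or higher than $a$.
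\end{lemma}

\begin{proof}
If $a$ is cyclic, take $r_*\ge\kappa^2$. Otherwise, let $t$ be the largest number with $\ell_a(\Theta_0+tg(a))\ge0$. Then $cr\le t\le CLr^2$. At $\theta^*=\Theta_0+tg(a)$, all covers of $\{a\}$ have nonnegative margin, and some cover $G=\{a,a'\}$ has margin zero. That margin was positive at $\Theta_0$, so $a'$ is a strict improvement on $a$ and is higher. Since a player's vector $g_i$ does not depend on his own action,
\[
h:=-\ip{e_G}{g(a)}=-\ip{e_G}{g(a')}\ge c.
\]

We first arrange for the margin of $G$ to be the only small one. Put $s=\sqrt t\le C\sqrt L\,r$. Fix $\eps\le\frac14$, small enough in terms of $L$ that all margins at $\Theta_0$ are at least $\eps s$. Let $w=\nu_G+\eps e_G$. At $\theta^*+sw$, the margin of $G$ is $\eps s$ and the others are at least $(1-\eps)s$. Hence all margins are at least $\eps s$ at the points
\[
\bar\theta_n=\Theta_0+ng(a)+(n/t)sw,\qquad n\le t,
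\]
which lie on the segment from $\Theta_0$ to $\theta^*+sw$.

Let the noise follow $u\mapsto uw$ on $[0,1]$, at scale $s$ with accuracy $\eps/4$. As long as $|\Theta_n-\bar\theta_n|\le\eps s/2$, the lead of $a$ is at least $c\eps s$. By \eqref{eq:drift}, the accumulated difference between $v_k$ and $g(a)$ is then at most $Ct(\eps s)^{-3}=o(1)$. So, by induction, the inequality persists up to time $\lfloor t\rfloor$. At that time the margin of $G$ lies in $[0,2\eps s]$ and the others are at least $s/2$.

Now run $\lceil4\eps s/h\rceil$ further steps. By Kolmogorov's inequality, the new noise stays below $\eps s/2$ with probability tending to one as $r\to\infty$. On this event $\Theta$ moves by at most $C\eps s$. If $\eps$ was chosen small enough, Lemma~\ref{lem:geometry}(3) gives $\ell_G\ge cs$ throughout. The margin of $G$ thus has drift $-h+O(s^{-3})$ and ends below $-\eps s$. Then $\ell_{a'}\ge c\eps s$, which exceeds $\kappa^2$ for large $r$.
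\end{proof}

The next two lemmas start from a flat face $F$ for which
\begin{equation}
\label{eq:confined}
|\pi_F\Theta_0|\le r\qquad\text{and all margins are at least }Mr.
\end{equation}

\begin{lemma}
\label{lem:leave}
Assume \eqref{eq:confined}. Suppose that $F$ contains a cyclic profile, or has a profitable cover with margin at most $Lr^2$. Then, with probability at least $p$, the process becomes $\kappa$-anchored at a profile that is cyclic or higher than $F$.
\end{lemma}

\begin{proof}
In the first case let $a^*\in F$ be cyclic. In the second, let $G^*$ be the given cover and choose $a^*\in F$ with $\ip{e_{G^*}}{g(a^*)}<0$. We try to hand the lead to $a^*$, but stop early if an improvement comes within reach. More precisely, let $\tau$ be the first $n$ for which there are $a\in F$ and a cover $G$ with
\begin{equation}
\label{eq:opportunity}
\ip{e_G}{g(a)}<0,\qquad d_a(\Theta_n)\le\sqrt r,\qquad\ip{e_G}{\Theta_n}\le Mr.
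\end{equation}
Let $\gamma$ move linearly from $0$ to $z_{F,a^*}-\pi_F\Theta_0/r$ during $[0,1]$ and rest during $[1,T]$, where $T\ge2$ is chosen below. Suppose that the noise follows $\gamma$ at scale $r$ with accuracy $\eps_0$. We claim that, for $n\le\min(\tau,Tr^2)$,
\begin{equation}
\label{eq:phaseA}
|\pi_F(\Theta_n-\Theta_0)-r\gamma(n/r^2)|\le2\eps_0r
\quad\text{and all margins are at least }(M-2)r.
\end{equation}

These bounds imply that the spread is at most $2r$, and hence that $\ell_F\ge r$. Assume them before time $n$. By flatness and \eqref{eq:drift}, the accumulated drift in $V_F$ is at most $CT/r$, which gives the first bound at time $n$. For the second, fix a cover $G$ and let $k\le n$ be the last time at which its margin was at least $Mr$. At times strictly between $k$ and $n$, condition \eqref{eq:opportunity} fails. So every $a\in F$ with $\ip{e_G}{g(a)}<0$ has deficit above $\sqrt r$, and the drift of this margin is at least $-Cr^{-3/2}$. Since $\gamma$ is orthogonal to $e_G$, the noise lowers the margin by at most $2\eps_0r\le r$. The margin at time $n$ is therefore at least $Mr-r-B-CT\sqrt r$. This proves \eqref{eq:phaseA} for large $r$.

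Suppose that $\tau>Tr^2$. By \eqref{eq:vertex}, $\ell_{a^*}\ge cr$ between times $r^2$ and $Tr^2$. If $a^*$ is cyclic, we are done. In the second case, the margin of $G^*$ has drift at most $-c$ on this interval, so it ends below $(L+2B-c(T-1))r^2+r$. For $T$ large in terms of $L$, this contradicts \eqref{eq:phaseA}.

It remains to continue from a time $\tau$ at which \eqref{eq:opportunity} and \eqref{eq:phaseA} hold. Restart there, and let the noise follow the segment from $0$ to $\Lambda z_{F,a}$ on $[0,1/B]$, at scale $\sqrt r$ with accuracy $1$. Here $\Lambda$ is a large constant. This takes at most $r/B$ steps and moves $\Theta$ by at most $r+(\Lambda+1)\sqrt r\le2r$. By \eqref{eq:M} we keep $\ell_F\ge r$. Hence $\pi_F\Theta$ moves by $\Lambda\sqrt r\,z_{F,a}$, up to an error of at most $2\sqrt r$. The deficit of $a$ was at most $\sqrt r$, so for large $\Lambda$ we end with $\ell_a\ge\sqrt r$.

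Write $G=G_i\times F_{-i}$ and take $\beta\in G_i\setminus F_i$. This action strictly improves on $a$. By \eqref{eq:cone} and \eqref{eq:opportunity}, its score is now at most $Cr$ below that of $a_i$. Lemma~\ref{lem:edge}, with $\sqrt r$ in place of $r$, completes the proof.
\end{proof}

\begin{lemma}
\label{lem:enlarge}
Assume \eqref{eq:confined}. Suppose that all profitable covers have margin at least $2Br^2$, and that a neutral cover $G=G_i\times F_{-i}$ has margin at most $Lr$. Let $H\subseteq G$ be a face with $H_i=G_i$. Then, with probability at least $p$, the process becomes $\kappa$-anchored at $H$.
\end{lemma}

\begin{proof}
The vector $z=z_{G,H}$ has no component in $V_i$, so it lies in $V_F$. For a small $\eps>0$, put
\[
w=-\pi_G\Theta_0/r+z+\eps e_G+(L+2)\nu_G.
\]
Since $|\pi_G\Theta_0|\le(L+1)r$, property \eqref{eq:nu} gives $\ip{e_{G'}}{w}\ge0$ for every cover $G'\ne G$.

For $n\le r^2$ and $u=n/r^2$, consider the points
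\begin{equation}
\label{eq:reference}
\bar\theta=\Theta_0+urw+D,\qquad D\in n\conv g(F).
\end{equation}
As $F$ is flat and $G$ is neutral, $\pi_GD=0$. Therefore
\[
\pi_G\bar\theta=(1-u)\pi_G\Theta_0+ur(z+\eps e_G).
\]
The term $D$ can only lower profitable margins, and by at most $Br^2$. So, for large $r$, every cover $G'\ne G$ has margin at least $Mr$ at $\bar\theta$. Each player $j\ne i$ has spread at most $r$, and hence lead at least $r$. Player $i$ has spread at most $(1-u)r$ and margins at least $(1-u)Mr+u\eps r$. His lead is concave along the segment $\Theta_0+D+urw$, $0\le u\le1$. It is at least $r$ at $u=0$ by \eqref{eq:M}, and at least $c\eps r$ at $u=1$ by Lemma~\ref{lem:geometry}(1). Thus $\ell_F(\bar\theta)\ge c\eps r$.

Let the noise follow $u\mapsto uw$ on $[0,1]$, at scale $r$ with accuracy $\eps^2$. By induction, $\Theta_n$ stays within $2\eps^2r$ of a point \eqref{eq:reference}. Indeed, for small $\eps$ this keeps $\ell_F\ge c\eps r$, so the errors in \eqref{eq:drift} sum to $o(1)$.

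At time $\lfloor r^2\rfloor$ we have $|\pi_G\Theta-rz|\le2\eps r$, and hence $|\pi_H\Theta|\le2\eps r$. The lead of $H_i=G_i$ is at least $cr-C\eps r$ by Lemma~\ref{lem:geometry}(3). For $j\ne i$, the actions of $H_j$ lead the rest of $F_j$ by $cr-C\eps r$, by the choice of $z$. They lead the actions outside $F_j$ by $r-C\eps r$. The point is thus $\kappa$-anchored at $H$ if $\eps$ is small in terms of $\kappa$ and $r$ is large.
\end{proof}

\subsection{Waiting on a Flat Face}

An anchored point need not satisfy the hypotheses of the last two lemmas, because its margins may be arbitrarily large. We must then wait for an unbounded time, during which the noise cannot be prescribed. The danger is that the noise revives an inferior cover. We show that this is unlikely, because all profiles of the face take the lead often enough to keep such covers away.

\begin{lemma}
\label{lem:free}
Let $L=2M+2B+2$, let $\kappa$ be sufficiently large, and let $\Theta_0$ be $\kappa$-anchored at a flat face $F$. With probability at least $\frac12$, one of the following happens:
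\begin{enumerate}
\item $F$ is terminal and the process settles on $F$;
\item at a finite stopping time, \eqref{eq:confined} holds for some $r\ge\kappa$, and some neutral margin is at most $Lr$ or some profitable margin is at most $Lr^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the increasing scale
\[
r_n=|\pi_F\Theta_0|+\kappa+\sqrt n+\max_{k\le n}|Z_k|.
\]
By Lemma~\ref{lem:geometry}(2), the initial margins are at least $c\kappa r_0$. Let $\tau$ be the first $n$ at which some neutral margin is at most $Lr_n$ or some profitable margin is at most $Lr_n^2$.

\emph{Step 1: two likely events.}
Let $E_1$ be the event that $|Z_{n+1}-Z_n|\le(\kappa+\sqrt n)/2$ for all $n$. By (L2), its complement has probability at most
\begin{equation}
\label{eq:summable}
C\sum\nolimits_n(\kappa+\sqrt n)^{-3}\le C/\kappa.
\end{equation}
For large $\kappa$, we have $r_{n+1}\le2r_n$ and $|\Delta_n|\le r_n$ on $E_1$.

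Put $T=2|\act|$ and $\Lambda=5+\sqrt T$. Define $s_0=0$, $R_j=r_{s_j}$ and $s_{j+1}=\min\{n:r_n\ge\Lambda R_j\}$. These stopping times are finite. At time $s_j$, the point $q=\pi_F(\Theta_0+Z_{s_j})/R_j$ lies in the unit ball. Choose a $2$-Lipschitz path $\gamma\colon[0,T]\to V_F$ starting at $0$ such that $q+\gamma$ stays in the unit ball and rests at each $z_{F,a}$, $a\in F$, for one unit of time. We say that \emph{trial $j$ succeeds} if the noise after $s_j$ follows $\gamma$ at scale $R_j$ with accuracy $\eps_0$.

While the noise follows this path, $r_n\le(4+\sqrt T)R_j<\Lambda R_j$. So the outcome of the trial is known by time $s_{j+1}$, and a successful trial ends before then. By Lemma~\ref{lem:noise}, each trial succeeds with conditional probability at least some $p>0$, which does not depend on $\kappa$ once $\kappa$ is large.

Choose $J$ with $\sum_{j\ge J}(1-p)^{\lfloor j/10\rfloor}\le\frac14$. Let $E_2$ be the event that, for every $j\ge J$, some trial $j'$ with $0.9j\le j'<j$ succeeds. Then $\prob(E_1\cap E_2)\ge\frac12$ for large $\kappa$, and we work on this event from now on. There we have $\Lambda\le R_{j+1}/R_j\le2\Lambda\le\Lambda^2$, so $R_j/R_{j'}\le\Lambda^{j/5}\le R_j^{1/5}$. Consequently,
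\begin{equation}
\label{eq:gain}
R_{j'}^2\ge R_j^{8/5}\ge(r_n/\Lambda)^{8/5}\qquad\text{for }s_j\le n<s_{j+1}.
\end{equation}

\emph{Step 2: play stays in $F$.}
We claim that, for all finite $n\le\tau$,
\begin{equation}
\label{eq:stay}
|\pi_F(\Theta_n-\Theta_0-Z_n)|\le1\quad\text{and all margins are at least }Mr_n.
\end{equation}
These bounds imply $|\pi_F\Theta_n|\le r_n$ and $\ell_F(\Theta_n)\ge r_n$. They hold at time $0$, so assume them before time $n$. By \eqref{eq:drift} and \eqref{eq:summable}, the distances from $v_k$ to $\conv g(F)$, $k<n$, sum to at most $1$. This gives the first bound.

A neutral or profitable margin exceeded $Lr_{n-1}$ at time $n-1<\tau$. It is therefore at least $(L-1)r_{n-1}\ge Mr_n$ at time $n$.

Now let $G$ be inferior. The noise and the drift errors together lower its margin by at most $|Z_n|+1\le r_n$, and the rest of the drift is nonnegative. If $n<s_J$, then $r_n\le\Lambda^{2J}r_0$. The initial margin $c\kappa r_0$ then exceeds $(M+1)r_n$ when $\kappa$ is large.

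If instead $s_j\le n<s_{j+1}$ with $j\ge J$, take a successful trial $j'$ as in $E_2$, and a profile $a\in F$ with $\ip{e_G}{g(a)}>0$. By \eqref{eq:vertex} and the induction hypothesis, $a$ had lead at least $cR_{j'}$ for at least $R_{j'}^2-1$ steps of that trial. At each of these steps the margin had drift at least $c$. So \eqref{eq:gain} gives
\begin{equation}
\label{eq:inferior}
\ip{e_G}{\Theta_n}\ge cr_n^{8/5}-r_n.
\end{equation}
As $r_n\ge\kappa$, this is at least $Mr_n$ for large $\kappa$, which proves \eqref{eq:stay}.

\emph{Step 3: conclusion.}
If $\tau<\infty$, the second alternative holds with $r=r_\tau$. Suppose that $\tau=\infty$. By time $n$, a neutral margin has grown by at most $r_n$, and a profitable one by at most $Bn+r_n\le(B+1)r_n^2$. Since $r_n\to\infty$ and $L>B+1$, a cover of either kind would make $\tau$ finite. All covers are thus inferior, and $F$ is terminal by Lemma~\ref{lem:flat}.

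By \eqref{eq:inferior} and Lemma~\ref{lem:geometry}(1), eventually $\ell_F(\Theta_n)\ge cr_n^{8/5}\ge cn^{4/5}$. Finally, infinitely many trials $j$ succeed, and in each of them every $a\in F$ attains a lead of $cR_j$. This proves \eqref{eq:settle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $R\ge1$. Say that the process \emph{succeeds} if it settles on a terminal set or if a cyclic profile attains a lead of at least $R$. Order the flat faces first by height. At equal height, put those containing a cyclic profile after the others, and then order by dimension.

We claim that each flat face $F$ has constants $\kappa_F,p_F>0$ such that, from any point $\kappa_F$-anchored at $F$, the process succeeds with probability at least $p_F$. We argue by downward induction. Let $\kappa$ be the maximum of $R$ and of the constants $\kappa_H$ of all later faces. Take $L$ from Lemma~\ref{lem:free}, and then $p,r_*$ from Lemmas~\ref{lem:leave} and~\ref{lem:enlarge}. Choose $\kappa_F\ge r_*$ large.

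If $F$ contains a cyclic profile, Lemma~\ref{lem:geometry}(2) gives \eqref{eq:confined} with $r=|\pi_F\Theta_0|+\kappa_F$, and we apply Lemma~\ref{lem:leave}. Otherwise we apply Lemma~\ref{lem:free}, whose first alternative is a success. In its second alternative there are two cases.
\begin{itemize}
\item Some profitable margin is at most $Lr^2$. We apply Lemma~\ref{lem:leave}.
\item All profitable margins exceed $Lr^2\ge2Br^2$, and a neutral cover $G$ has margin at most $Lr$. We apply Lemma~\ref{lem:enlarge}, with $H=G$ if $G$ is flat, and with the face $H=G_i\times\{b_{-i}\}$ of Lemma~\ref{lem:flat} if it is not.
\end{itemize}
In all cases, with probability at least $p/2$, the process succeeds or becomes $\kappa$-anchored at a later flat face. The claim follows.

From an arbitrary point $\Theta_0$, choose a profile $a$ with zero deficit. For a large constant $t$, all points within $C_1$ of $\Theta_0+tz_{\act,a}$ are $\kappa_{\{a\}}$-anchored at $a$. By Lemma~\ref{lem:noise}(1), success therefore has probability at least some $p_R>0$, whatever the starting point.

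Let $S_k$ be the event that the process restarted at time $k$ succeeds. Settling is unaffected by a time shift, so $S_n\subseteq S_k$ for $n\ge k$. Hence $\prob(S_k\mid\filt_n)\ge p_R$ for all $n\ge k$, and L\'evy's zero-one law gives $\prob(S_k)=1$. Intersecting over all integers $k$ and $R$, and using the finiteness of $\act$, we find that (i) or (ii) holds almost surely. They exclude each other because a terminal set contains no cyclic profile.

Finally, let $F$ be terminal and let $\kappa$ be as in Lemma~\ref{lem:free}. For large $t$, all points within $C_1$ of $tz_{\act,F}$ are $\kappa$-anchored at $F$. The process reaches such a point with positive probability. Since all covers of $F$ are inferior, only the first alternative of Lemma~\ref{lem:free} is then possible.
\end{proof}

\section{Nonatomic Traffic and Wardrop Equilibrium}
\label{sec:nonatomic}

We now return to the nonatomic network of Section~\ref{sec:networks} and let every driver learn for himself. A driver of pair $k$ accumulates the observed link delays, which contain common fluctuations and his own measurement errors. His score vector is $\Theta(t)+\varsigma_kW'(t)$, where $\varsigma_k>0$ and $W'$ is a private Wiener process in $\R^{\edges}$. He chooses his route by \eqref{eq:logit} with any fixed rate $\lambda_k>0$. Averaging over the drivers gives the model
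\begin{equation}
\label{eq:meanfield}
\begin{gathered}
X_k(t)=\rho_k\,\ex_\zeta\, Q_k\big(\Theta(t)+\varsigma_k\sqrt t\,\zeta\big),\qquad Y=\sum\nolimits_{k,\alpha}X_{k\alpha}\,\alpha,\\
d\Theta=-\phi(Y)\,dt+\sigma(t)\,dW.
\end{gathered}
\end{equation}
Here $\zeta$ is a standard Gaussian vector in $\R^{\edges}$, and $\sigma$ is any bounded progressively measurable matrix.

\begin{theorem}
\label{thm:wardrop}
In every network, the flow $X(t)$ of \eqref{eq:meanfield} converges almost surely to a deterministic Wardrop equilibrium $q$, and $\Phi(Y(t))-\Phi(y^*)=O(t^{-1/4})$ almost surely. The limit $q$ does not depend on the learning rates, on the initial scores or on $\sigma$.
\end{theorem}

\begin{proof}
Let $h_k(\theta)=\lambda_k^{-1}\log\sum_{\alpha\in\routes_k}\exp(\lambda_k\ip{\alpha}{\theta})$, and put
\[
\psi(t,\theta)=\sum\nolimits_k\rho_k\ex_\zeta h_k(\theta+\varsigma_k\sqrt t\,\zeta).
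\]
Then $Y=\nabla\psi(t,\Theta)$. Each summand is convex in $\theta$ and solves a heat equation. The gradients $\nabla h_k$ are bounded, so differentiating the Gaussian kernel gives
\begin{equation}
\label{eq:heat}
|\partial_t\psi|+|\nabla^2\psi|\le Ct^{-1/2},\qquad|\partial_t\nabla\psi|+|\nabla^3\psi|\le Ct^{-1}.
\end{equation}
Put $D(t)=\Phi(Y(t))-\Phi(y^*)$, so that $\frac m2|Y-y^*|^2\le D\le\ip{Y-y^*}{\phi(Y)}$. We will twice use the exponential inequality for a continuous local martingale $N$ starting at $0$: for $b,x>0$,
\begin{equation}
\label{eq:exp}
\prob\big(\sup\nolimits_t\,(N_t-\tfrac b2[N]_t)\ge x\big)\le e^{-bx}.
\end{equation}

\emph{Step 1: time averages.}
By Jensen's inequality, the energy $E=\psi(t,\Theta)-\ip{y^*}{\Theta}$ is nonnegative. It\^o's formula and \eqref{eq:heat} give
\[
dE\le-D\,dt+Ct^{-1/2}dt+\ip{Y-y^*}{\sigma\,dW}.
\]
The martingale term has quadratic variation at most $C\int D$. By \eqref{eq:exp} with $b$ small, it is bounded above by $\frac12\int D$ plus a finite random constant. Hence there is a deterministic $C_2$ such that, almost surely,
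\begin{equation}
\label{eq:average}
\int_1^TD(t)\,dt\le C_2\sqrt T\qquad\text{for all large }T.
\end{equation}

\emph{Step 2: the loads converge.}
Write $H=\nabla^2\psi(t,\Theta)$ and $\phi=\phi(Y)$. It\^o's formula and \eqref{eq:heat} now give
\[
dD\le-\ip{\phi}{H\phi}\,dt+Ct^{-1}dt+\ip{H\phi}{\sigma\,dW}.
\]
Since $H$ is positive semidefinite, $|H\phi|^2\le Ct^{-1/2}\ip{\phi}{H\phi}$.

Let $\tau_n$ be the first $t\ge n$ with $D(t)\le2C_2n^{-1/4}$. By \eqref{eq:average}, $\tau_n\le n+n^{3/4}$ for all large $n$. Apply \eqref{eq:exp} from time $\tau_n$, with $b=c\sqrt n$ and $x=n^{-1/4}$. The failure probabilities are summable. So, almost surely, for all large $n$ and all $t\ge\tau_n$,
\[
D(t)\le Cn^{-1/4}+C\log(t/n).
\]
Taking $n=\lfloor t-t^{3/4}\rfloor$ gives $D(t)=O(t^{-1/4})$, and thus $Y(t)\to y^*$.

\emph{Step 3: the flow converges.}
The feasible loads form the polytope $\sum_k\rho_k\conv\routes_k$. The face that contains $y^*$ in its relative interior has the form $\sum_k\rho_k\conv F_k$, where the sets $F_k\subseteq\routes_k$ maximise a common linear function. Let $U$ be its direction space. Since $Y\to y^*$, the flow on routes outside the sets $F_k$ tends to zero.

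For $u\in\R^{\edges}$, let $\bar x_{k\alpha}(u)$ be $\rho_k$ times the probability that $\alpha$ maximises $\ip{\cdot}{u+\varsigma_k\zeta}$ over $F_k$. This flow is continuous in $u$ and depends only on the projection of $u$ on $U$. Let $u_t$ be the projection of $\Theta(t)/\sqrt t$ on $U$. Under $\ex_\zeta$, score differences between distinct routes have densities bounded by $C/\sqrt t$. Replacing the logit choice in \eqref{eq:meanfield} by the best-scoring route therefore changes $X(t)$ by $o(1)$. That route lies in $F_k$ with probability tending to one, so $X(t)-\bar x(u_t)\to0$.

Consider, on $U$, the function
\[
f(u)=\sum\nolimits_k\rho_k\ex_\zeta\max_{\alpha\in F_k}\ip{\alpha}{u+\varsigma_k\zeta}-\ip{y^*}{u}.
\]
Its gradient is the load vector of $\bar x(u)$ minus $y^*$, so $\nabla f(u_t)\to0$. Since $y^*$ is in the relative interior of the face, Jensen's inequality gives $f(u)\ge c|u|$.

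The function $f$ is also strictly convex. Indeed, suppose that it is affine on a segment with direction $v\in U$. Then each function $\max_{\alpha\in F_k}\ip{\alpha}{\cdot}$ is affine on almost every translate of that segment, and hence on every line parallel to $v$. So $\ip{\alpha}{v}$ is constant on each $F_k$, which forces $v=0$.

Thus $f$ has a unique minimiser $u^*$, and $\nabla f(u_t)\to0$ implies $u_t\to u^*$. It follows that $X(t)\to q=\bar x(u^*)$. This flow has loads $y^*$, and it is determined by the network and the numbers $\varsigma_k$.
\end{proof}

\begin{remark}[\emph{Dispersion Replaces Patience}]
No driver slows down in \eqref{eq:meanfield}. Their scores spread out like $\sqrt t$, however, so the population responds as if it had a learning rate of order $t^{-1/2}$. Random-walk perturbations and Gaussian smoothing are known devices in online learning \citep{DLN13,ALST14}, and Step~1 follows the energy method that \citet{MS18} used for vanishing rates. The limit $q$ is a probit assignment, in the sense of \citet{DS77}, on the routes that survive.
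\end{remark}

\section{Discussion}

\paragraph{The Role of Private Noise.}
Condition (L3) cannot simply be dropped. Let two identical users share two identical links, start from equal scores, and follow \eqref{eq:SDE} with common noise only. They keep equal strategies forever, so they miss both terminal sets, although the game has no cyclic profile. Hedge with exact payoff vectors, as studied by \citet{DGR24}, also fails (L3) in general, and we do not settle its convergence.

\paragraph{Routers and Drivers.}
In the stochastic model of \citet{MM09}, one learner controls all the traffic of an origin-destination pair, and interior equilibria are not stationary. Theorem~\ref{thm:wardrop} concerns learning by individual drivers. It makes no claim about the invariant measures of their equation.

\paragraph{Speed and Cycles.}
Theorem~\ref{thm:main} gives the rate at which actions eventually die out, but no bound on the time needed to settle. The lower bounds of \citet{APPS26} for noiseless learning suggest that this time can be very long. In games that have both terminal sets and cyclic profiles, we also leave open when alternative (ii) has positive probability. The examples of \citet{ALM26} suggest that this may depend on cardinal payoffs.

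\appendix

\section{Properties of the Noise}
\label{app:noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
For the first part, choose $b$ with $C_0/b^3\le\delta/2$, and set $C_1=(b^2+1)/(2\delta)$. Let $e$ point from $\Theta_n$ to $z$. By (L2) and (L3), with conditional probability at least $\delta/2$ we have both $\ip{e}{\Delta_n}\ge\delta$ and $|\Delta_n|\le b$. If $|z-\Theta_n|>C_1$, such a step lowers the squared distance to $z$ by at least $1$. At most $\lceil L^2\rceil$ such steps are needed.

The second part is a discrete form of the support theorem \citep{SV72}, and we give the usual barrier proof. Apply (L3) to $e$ and to $-e$. One of the two resulting events keeps $\ip{e}{\Delta_n}$ at distance at least $\delta$ from its conditional mean. The conditional covariance of $Z_{n+1}-Z_n$ is therefore at least $\delta^3I$.

Let constants now depend on $L$ and $\eps$ as well, and put $Y_n=(Z_n-r\gamma(n/r^2))/(\eps r)$. Conditionally on $\filt_n$, the increment of $Y$ has mean $O(r^{-2})$, second moment matrix between $cr^{-2}I$ and $Cr^{-2}I$, and third moment $O(r^{-3})$.

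The function $h(y)=(1-|y|^2)_+^4$ has three bounded continuous derivatives. Inside the unit ball, with $\omega=1-|y|^2$, we have $\nabla h=-8\omega^3y$ and $\nabla^2h=48\omega^2yy^{\top}-8\omega^3I$. For $y=Y_n$ in this ball, Taylor's formula gives
\begin{align*}
\ex[h(Y_{n+1})\mid\filt_n]-h(Y_n)
&\ge r^{-2}\big(c\omega^2(1-\omega)-C\omega^3\big)-Cr^{-3}\\
&\ge-C'r^{-2}\omega^4-Cr^{-3},
\end{align*}
because $c-(c+C)\omega+C'\omega^2\ge0$ when $C'$ is large.

Let $p_n$ be the expectation of $h(Y_n)$ on the event that $|Y_k|<1$ for all $k\le n$. Since $h$ vanishes outside the ball, $p_{n+1}\ge(1-C'r^{-2})p_n-Cr^{-3}$, and $p_0=1$. For large $r$, this gives $p_n\ge\frac12e^{-C'T}$ for all $n\le Tr^2$. As $h\le1$, the claim follows.
\end{proof}

\section{The Three Learning Schemes}
\label{app:schemes}

\begin{proof}[Proof of Proposition~\ref{prop:schemes}]
By \eqref{eq:logit}, the product measure $X(a)=\prod_iX_{i,a_i}$ satisfies $X(a)\le C(1+d_a(\Theta))^{-3}$.

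For noisy Hedge, take $\mu_n=X$. Conditions (L1) and (L2) are immediate. Full support and the compactness of the unit sphere give $\inf_{|e|=1}\prob(\ip{e}{\xi_n}>B+1)>0$, which yields (L3).

For \eqref{eq:SDE}, take $\mu_n(a)=\ex[\int_n^{n+1}X_s(a)\,ds\mid\filt_n]$. The oscillation of $\Theta$ on $[n,n+1]$ has bounded conditional third moment, which gives (L2). Deficits are Lipschitz, so
\[
(1+d_a(\Theta_s))^{-3}\le(1+d_a(\Theta_n))^{-3}\,(1+C|\Theta_s-\Theta_n|)^3,
\]
and (L1) follows. The martingale part of $\ip{e}{\Delta_n}$ is a Brownian motion, independent of $\filt_n$, evaluated at a random time in a fixed interval $[c,C]$. With a fixed positive probability, this Brownian motion exceeds $B+1$ on the whole interval. This gives (L3).

For EXP3, the importance-weighted update is an unbiased estimate of the payoff vector against the opponents' actual mixed strategies. Hence (L1) holds for the smoothed game with $\mu_n=X$. Sampling probabilities are bounded below, which gives (L2).

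For (L3), let $e=(e_i)$ be a unit vector. If $a$ is drawn and $x_{i,a_i}\le1$ are the sampling probabilities, then
\[
\ip{e}{\Delta_n}=\sum\nolimits_iU_i\,e_{i,a_i}/x_{i,a_i}.
\]
Each $e_i$ has coordinates summing to zero. We can therefore choose $a$ so that every term is nonnegative and $|e_{j,a_j}|\ge c$ for some player $j$. This profile is drawn with probability at least $\prod_i\eta_i/|\act_i|$. Given the draw, the Paley--Zygmund inequality shows that $|U_j|\ge|u_j(a)|/2$ with probability bounded below. This proves (L3).
\end{proof}

\end{document}
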